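\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\cI}{\bar c_{\rm I}}
\newcommand{\cII}{\bar c_{\rm II}}
\newcommand{\bL}{b_{\rm L}}
\newcommand{\bR}{b_{\rm R}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\title{Pfaffian formula for the bipartite fidelity of the open XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We cut an open XXZ spin chain of finite length and arbitrary anisotropy into two parts. We prove that the overlap of a Bethe eigenvector of the whole chain with a product of Bethe eigenvectors of the parts is a single Pfaffian, whose order is twice the number of magnons. The outer boundary fields are arbitrary longitudinal fields, and the two fields at the cut obey one relation, which free ends satisfy. This gives an exact finite size expression for the bipartite fidelity. The proof uses the coordinate Bethe ansatz and a new summation identity for products of Izergin determinants.
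\end{abstract}

\section{Introduction}

Overlaps between eigenvectors of two Hamiltonians are the basic data of a quantum quench. The standard local quench in one dimension joins two open chains by a bond \cite{CC07}. Its amplitudes are
\begin{equation}\label{intro}
\mathcal S=\langle \Psi_{A\cup B}\,|\,\Psi_A\otimes\Psi_B\rangle ,
\end{equation}
where the three vectors are eigenvectors of the joined chain and of its two parts. For ground states, the normalized square of \eqref{intro} is the bipartite fidelity of Dubail and St\'ephan \cite{DS11,SD13}, who predicted its scaling from conformal field theory.

For the XXZ chain, few exact results on \eqref{intro} are available (see the introduction of \cite{HP22}). At finite length, the fidelity has been computed at the free fermion point $\Delta=0$ \cite{SD13,PMR19}, and at $\Delta=-1/2$ for special boundary fields \cite{HL17,HP22}. Weston obtained it for the infinite chain in the massive regime \cite{Wes12}. At general $\Delta$ and finite length, closed formulas are known when only two Bethe vectors are involved. This is the case when the part $B$ contains no magnons \cite{MPC10}, or when a boundary field is changed \cite{AKT24,NT26}. The overlap is then given by a determinant of Slavnov type \cite{Sla89,Wan02,KKM07}. When both parts contain magnons, the same method gives a sum of exponentially many products of two such determinants. To our knowledge, this sum has not been evaluated.

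In this paper we evaluate it. For $M$ magnons, distributed in any way between the parts, the overlap is the $2M\times 2M$ Pfaffian \eqref{main}. Its entries are elementary functions of the Bethe roots. The anisotropy, the two lengths and the longitudinal fields at the outer ends are arbitrary, and the three states may be excited. The fields $h$ and $\tilde h$ on the two sides of the cut must satisfy
\begin{equation}\label{fields}
h+\tilde h=0\qquad\text{or}\qquad(\Delta-h)(\Delta-\tilde h)=1 .
\end{equation}
The first family contains the plain removal of a bond, $h=\tilde h=0$, which is the setting of \cite{DS11}. It also contains the $U_q(sl_2)$ invariant chain. The second family contains the chains of \cite{HL17,HP22} at $\Delta=-1/2$.

The main step is to show that, inside a sum over reflections of the roots, a convolution of two Izergin determinants can be replaced by a simpler function. When one part is empty, this is close to known rewritings of the Slavnov determinant \cite{KM12,KMNT17}. Related sums occur in the hexagon approach to three point functions in gauge theory \cite{BKV15}, including for open chains \cite{KK17}. Residue recursions, and Pfaffian evaluations for special polarizations of three closed chains, appear in \cite{BGHV22}.

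Section \ref{sec:2} fixes the model and its Bethe vectors. In Section \ref{sec:3} we write the overlap as a sum over partitions and reflections. In Section \ref{sec:4} we prove the summation identity and deduce the Pfaffian. Section \ref{sec:5} lists what remains open. Appendices \ref{app:A} and \ref{app:B} derive the known scalar product and norm formulas in our normalization.

\medskip
\noindent\textbf{Notation.} We write $[u]=\sinh u$ and $\Delta=\cosh\eta$, with $[\eta]\neq0$, and we set $u^\pm=u\pm\eta/2$. The isotropic chain is treated at the end of Section \ref{sec:4}. We use the functions
\begin{equation}
f(u)=\frac{[u+\eta]}{[u]},\quad z(u)=\frac{[u^+]}{[u^-]},\quad q(u,v)=[u-v][u+v],\quad \sigma(u,v)=\frac{[u-v]}{[u+v-\eta]} .
\end{equation}
Note that $q(u,v)=[u]^2-[v]^2$ is even in both arguments. A bar denotes an ordered set, $\bu=\{u_1,\dots,u_s\}$, and $\bu_j=\bu\setminus u_j$. The sum of the elements is $\Sigma\bu$. A set in the argument of a scalar function means a product over its elements, for example $f(\bu-\bv)=\prod_{i,j}f(u_i-v_j)$. This convention does not apply to functions written with a vertical bar, nor to
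\begin{equation}\label{Gamma}
V(\bu)=\prod_{i<j}q(u_i,u_j),\qquad
\Gamma(\bu)=\frac{1}{[2\bu]}\prod_{i<j}f(-u_i-u_j)=\frac{V(\bu^-)}{[2\bu]\,V(\bu)},
\end{equation}
and the function $\gamma_b$ below. The symbol $\sum_{\pm\bu}$ is the sum over the $2^s$ substitutions $u_j\to\pm u_j$. The symbol $\sum_{\bu\Rightarrow\{\ba,\bb\}}$ is a sum over partitions into two subsets.

\section{Open XXZ chain and Bethe vectors}\label{sec:2}

This section collects known facts on the Bethe ansatz with diagonal boundaries \cite{ABB87,Skl88}.

\subsection{Hamiltonian and wave functions}

The Hamiltonian on $\ell$ sites with boundary fields $h_1,h_2$ is
\begin{equation}\label{Ham}
H=\frac12\sum_{j=1}^{\ell-1}\Big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)\Big)+\frac{h_1}2(\sigma^z_1-1)+\frac{h_2}2(\sigma^z_\ell-1).
\end{equation}
We encode a field $h$ by a \emph{boundary function} $b(u)$. This is any linear combination of $\cosh u$ and $\sinh u$ such that
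\begin{equation}\label{bfun}
b(0)\ne0,\qquad h=[\eta]\,\frac{b'(0)}{b(0)},\qquad\text{equivalently}\qquad \Delta-h=\frac{b(-\eta)}{b(0)} .
\end{equation}

A vector with $s$ down spins (magnons) is a function of their positions $x=(x_1<\dots<x_s)$. Let
\begin{equation}
F(\bu|x)=\sum_{\pi\in S_s}\ \prod_{i<j}f(u_{\pi(i)}-u_{\pi(j)})\prod_{i=1}^s\varphi(u_{\pi(i)}|x_i),\qquad \varphi(u|x)=\frac{[\eta]}{[u^+]}\,z(u)^x,
\end{equation}
and
\begin{equation}\label{Psi}
\Psi_b(\bu|x)=\sum_{\pm\bu}\gamma_b(\bu)F(\bu|x),\qquad \gamma_b(\bu)=b(\bu^-)\Gamma(\bu).
\end{equation}
For generic $\bu$, the function $\Psi_b$ solves the eigenvalue equation on the half line $x_1\ge1$, with the field $h$ on the first site and the energy $\sum_j[\eta]^2/([u_j^+][u_j^-])$. Indeed, Bethe's two body conditions hold because
\begin{equation}\label{fz}
f(u-v)=\frac{1+z(u)z(v)-2\Delta z(u)}{z(v)-z(u)} .
\end{equation}
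The condition at the wall is $\Psi_b|_{x_1=0}=(\Delta-h)\Psi_b|_{x_1=1}$. It holds because $f(u-v)f(-u-v)$ is even in $u$, whereas
\[
\frac{b(u^-)}{[2u]}\Big(\varphi(u|0)-(\Delta-h)\varphi(u|1)\Big)=-\frac{[\eta]^2\,b(u^-)\,b(-u^+)}{b(0)\,[2u][u^+][u^-]}
\]
is odd.

We need two elementary properties. If $x=(x',x'')$, where $x'$ consists of the first $k$ positions, then
\begin{equation}\label{split}
F(\bu|x)=\sum_{\substack{\bu\Rightarrow\{\ba,\bb\}\\ \#\ba=k}}f(\ba-\bb)F(\ba|x')F(\bb|x''),\qquad
\gamma_b(\ba\cup\bb)=\gamma_b(\ba)\gamma_b(\bb)f(-\ba-\bb).
\end{equation}
If $x^*=(\ell+1-x_s,\dots,\ell+1-x_1)$ is the mirror image of $x$ in a chain of length $\ell$, then
\begin{equation}\label{mirror}
F(\bu|x)=(-1)^s z(\bu)^\ell\,F(-\bu|x^*).
\end{equation}

\subsection{Bethe equations and scalar products}

\begin{Def}\label{def:bethe}
Let $b_1,b_2$ be boundary functions. We call $\bu$ a Bethe set for $(b_1,b_2,\ell)$ if the numbers
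\[
[2u_j],\quad[2u_j\pm\eta],\quad b_1(\pm u_j-\tfrac\eta2),\quad b_2(\pm u_j-\tfrac\eta2),\quad q(u_i,u_j),\quad q(u_i\pm\eta,u_j)\qquad(i\ne j)
\]
are nonzero and if, for every $j$,
\begin{equation}\label{BE}
Y_j(u_j)=Y_j(-u_j),\qquad Y_j(u)=b_1(u^-)\,b_2(u^-)\,z(u)^\ell\,q(u-\eta,\bu_j).
\end{equation}
\end{Def}

The Bethe equations \eqref{BE} say that the number $\rho$ defined by
\begin{equation}\label{rho}
\gamma_{b_1}(\bu)\,z(\bu)^\ell=(-1)^s\rho\,\gamma_{b_2}(-\bu)
\end{equation}
is invariant under each reflection $u_j\to-u_j$. By \eqref{mirror}, we then have $\Psi_{b_1}(\bu|x)=\rho\,\Psi_{b_2}(\bu|x^*)$. This function satisfies the conditions at both walls, so it solves the eigenvalue equation for \eqref{Ham}.

For two sets of cardinality $s$, the Izergin determinant \cite{Ize87} is
\begin{equation}\label{K}
K(\bu|\bv)=\frac{[\bu-\bv+\eta]}{\prod_{i<j}[u_j-u_i][v_i-v_j]}\,\det_s\left(\frac{[\eta]}{[u_i-v_j][u_i-v_j+\eta]}\right).
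\end{equation}
The next statement is a form of the Slavnov formula for the open chain \cite{Wan02,KKM07}. We prove it in Appendix \ref{app:A}.

\begin{prop}\label{prop:sp}
Let $\bv$ be a Bethe set for $(b_1,b_2,\ell)$ and let $\#\bu=\#\bv=s\le\ell$. Then, as meromorphic functions of $\bu$,
\begin{equation}\label{sp}
\sum_{1\le x_1<\dots<x_s\le\ell}\Psi_{b_1}(\bu|x)\,\Psi_{b_2}(\bv|x^*)=\sum_{\pm\bu,\pm\bv}\gamma_{b_1}(\bu)\,z(\bu)^\ell\,\gamma_{b_2}(\bv)\,K(\bv|\bu).
\end{equation}
\end{prop}

\section{Cutting the chain: sum over partitions and reflections}\label{sec:3}

Consider a chain of length $L$ with boundary functions $\bL$ and $\bR$. We cut it between the sites $\ell$ and $\ell+1$. The left part has boundary functions $(\bL,b)$ and the right part has $(\tilde b,\bR)$. We assume that
\begin{equation}\label{nu}
\tilde b(u)=b\big(-u-(1-\nu)\eta\big),\qquad \nu\in\{0,1\}.
\end{equation}
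By \eqref{bfun}, the value $\nu=1$ gives the first family in \eqref{fields} and $\nu=0$ gives the second.

Let $\bu$, $\bv$, $\bw$ be Bethe sets for $(\bL,\bR,L)$, $(\bL,b,\ell)$, $(\tilde b,\bR,L-\ell)$ respectively. Write $\#\bv=m\le\ell$ and $\#\bw=n\le L-\ell$. The overlap vanishes unless $\#\bu=M=m+n$, which we assume. We normalize the vectors of the two parts at the cut, so that
\begin{equation}\label{S}
\mathcal S=\sum_{x',x''}\Psi_{\bL}(\bu|x',x'')\,\Psi_b(\bv|x'^*)\,\Psi_{\tilde b}(\bw|x''-\ell).
\end{equation}
Here $x'$ runs over configurations of $m$ magnons on the sites $1,\dots,\ell$, and $x'^*$ is its mirror image in the left part. Likewise, $x''$ runs over configurations of $n$ magnons on the sites $\ell+1,\dots,L$.

Define
\begin{equation}\label{P}
P(\bu|\bv,\bw)=(-1)^n\,b(\bv^-)\,b(\bw^-+\nu\eta)\sum_{\substack{\bu\Rightarrow\{\ba,\bb\}\\ \#\ba=m}}f(\ba-\bb)\,K(\bv|\ba)\,K(\bb|\bw).
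\end{equation}

\begin{prop}\label{prop:sum}
If $q(\bu,\bv)\,q(\bu,\bw)\neq0$, then
\begin{equation}\label{Ssum}
\mathcal S=\sum_{\pm\bu}\gamma_{\bL}(\bu)\,z(\bu)^\ell\sum_{\pm\bv,\pm\bw}\Gamma(\bv)\,\Gamma(-\bw)\,P(\bu|\bv,\bw).
\end{equation}
\end{prop}

\begin{proof}
Let $y$ be the mirror image of $x''$ in the whole chain. By \eqref{split} and \eqref{mirror},
\[
\Psi_{\bL}(\bu|x',x'')=\sum_{\bu\Rightarrow\{\ba,\bb\}}\ \sum_{\pm\ba,\pm\bb}W\,F(\ba|x')F(-\bb|y),\qquad W=(-1)^n\gamma_{\bL}(\ba\cup\bb)\,f(\ba-\bb)\,z(\bb)^L .
\]
Fix the partition and regard $W$ as a function of the signs. The product $f(\ba-\bb)f(-\ba-\bb)$ is even in each element of $\ba$. Hence $W$ depends on the signs of $\ba$ only through the factor $\gamma_{\bL}(\ba)$. On the other hand, \eqref{rho} gives
\[
W=(-1)^m\rho\,z(\ba)^{-L}\,\gamma_{\bR}(-\ba)\,\gamma_{\bR}(-\bb)\,f(\ba+\bb)f(\ba-\bb).
\]
So $W$ depends on the signs of $\bb$ only through $\gamma_{\bR}(-\bb)$. Therefore $W=c\,\gamma_{\bL}(\ba)\gamma_{\bR}(-\bb)$ with $c$ independent of all signs, and the partition contributes $c\,\Psi_{\bL}(\ba|x')\Psi_{\bR}(\bb|y)$.

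We can now apply Proposition \ref{prop:sp} to each part. For the right part we use the data $(\bR,\tilde b,L-\ell)$, noting that $x''-\ell$ is the mirror image of $y$ in a chain of length $L-\ell$. Since $K(-\bw|-\bb)=K(\bb|\bw)$, the sums over $x'$ and $x''$ amount to the substitutions
\[
F(\ba|x')\to z(\ba)^\ell\sum_{\pm\bv}\gamma_b(\bv)K(\bv|\ba),\qquad
F(-\bb|y)\to z(\bb)^{\ell-L}\sum_{\pm\bw}\gamma_{\tilde b}(-\bw)K(\bb|\bw).
\]
Finally, \eqref{nu} gives $\gamma_{\tilde b}(-\bw)=b(\bw^-+\nu\eta)\Gamma(-\bw)$, and \eqref{Ssum} follows.
\end{proof}

\section{Summation identity and Pfaffian formula}\label{sec:4}

The Bethe equations are not needed to evaluate the right hand side of \eqref{Ssum}. Until Theorem \ref{thm:main}, all variables are free.

\subsection{Summation identity}

Let $\#\bu=k$, $\#\bv=m$ and $\#\bw=n$, where $k\ge0$ is now arbitrary. Put $\bar c=\bu^-\cup\bw^+$ and define
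\begin{equation}\label{N}
N(\bu|\bv,\bw)=\sum_{\substack{\bar c\Rightarrow\{\cI,\cII\}\\ \#\cI=n}}
\Big(e^{\Sigma\cI-\Sigma\bw^-}\,b(\cII)\Big)^{\nu}\,
\frac{[\cI-\bu^+]\,[\cI-\bv^-]\,[\cII-\bv^+]\,[\cII-\bw^-]}{[\cI-\cII]},
\end{equation}
\begin{equation}\label{R}
R(\bu|\bv,\bw)=\frac{b(\bu^-)^{1-\nu}\,N(\bu|\bv,\bw)}{[\bu-\bv]\,[\bw-\bu]\,[\bv-\bw]} .
\end{equation}
The sum \eqref{N} is of the same type as Sylvester's sums for subresultants. It is an entire function. Indeed, the residues at $[c-c']=0$ cancel between the terms related by the exchange of $c\in\cI$ and $c'\in\cII$.

\begin{lemma}\label{lem:an}
Let $u\in\bu$ and $\bu'=\bu\setminus u$, and let the other variables be generic.
\begin{enumerate}
\item[(i)] The function $R$, and for $k=m+n$ the function $P$, change sign under $u\to u+i\pi$. Modulo $i\pi$, their only singularities in $u$ are simple poles at the points of $\bv\cup\bw$.
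\item[(ii)] Let $v\in\bv$, $w\in\bw$, $\bv'=\bv\setminus v$ and $\bw'=\bw\setminus w$. For $k=m+n$, both $X=P$ and $X=R$ have the polar parts
\begin{align}
X(\bu|\bv,\bw)&\sim\frac{[\eta]}{[v-u]}\,b(v^-)\,f(v-\bu')\,f(\bv'-v)\,X(\bu'|\bv',\bw),&&u\to v,\label{resv}\\
X(\bu|\bv,\bw)&\sim\frac{[\eta]}{[w-u]}\,b(w^-+\nu\eta)\,f(\bu'-w)\,f(w-\bw')\,X(\bu'|\bv,\bw'),&&u\to w.\label{resw}
\end{align}
For $X=R$ these formulas hold for every $k$, with the extra factor $(-1)^{k+m+n}$ in \eqref{resw}.
\item[(iii)] As $\operatorname{Re}u\to\pm\infty$, we have $P=O(e^{-|\operatorname{Re}u|})$ and
\begin{equation}\label{inf}
R(\bu|\bv,\bw)=(-1)^ne^{\pm(n-m)\eta}\,b(u^-)\,R(\bu'|\bv,\bw)+O(e^{-|\operatorname{Re}u|}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $P$ we use the properties of $K$ listed in Appendix \ref{app:A}. The poles of $f(\ba-\bb)$ cancel in the symmetric sum \eqref{P}, which gives (i) and (iii). The pole at $u=v$ comes from the terms with $u\in\ba$, and the pole at $u=w$ from those with $u\in\bb$. Formula \eqref{Kres} then gives (ii).

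For $R$, statement (i) follows by counting the factors that contain $u$, because $N$ is entire.

At $u=v$, the factor $[\cI-\bv^-]$ forces $u^-\in\cII$. Then $[\cI-v^-]$ cancels $[\cI-u^-]$ in the denominator. Since $u^+=v^+$, each $c\in\bar c$ contributes one factor $[c-u^+]$, whichever subset it belongs to. Hence
\[
N\big|_{u=v}=-[\eta]\,[\bu'-v-\eta]\,[\bw-v]\,[v-\bv'-\eta]\,[v-\bw]\;b(v^-)^\nu\,N(\bu'|\bv',\bw).
\]
At $u=w$, the factors $[\cII-\bw^-]$ and $[\cI-\bu^+]$ force $u^-\in\cI$ and $w^+\in\cII$. Each other element $c$ of $\cI$ contributes the extra factor $[c-u^+]/[c-w^+]=1$. Each other element $c$ of $\cII$ contributes $[c-w^-]/[u^--c]=-1$. Hence
\[
N\big|_{u=w}=(-1)^{k-1}[\eta]\,[w-\bu'-\eta]\,[w-\bv]^2\,[w-\bw'+\eta]\;b(w^+)^\nu\,N(\bu'|\bv,\bw').
\]
Substituting these two values into \eqref{R} proves (ii).

For (iii), a term of $R$ with $u^-\in\cI$ is $e^{\nu u}$ times a ratio of hyperbolic factors of total degree $-1-\nu$ in $u$. It is therefore $O(e^{-|\operatorname{Re}u|})$. A term with $u^-\in\cII$ is the corresponding term of $R(\bu'|\bv,\bw)$ multiplied by
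\[
b(u^-)\,\frac{[\cI-u^+]}{[\cI-u^-]}\,\frac{[u-\bv-\eta]\,[u-\bw]}{[u-\bv]\,[\bw-u]} .
\]
This gives \eqref{inf}.
\end{proof}

The functions $P$ and $R$ are different, since $R$ grows at infinity. We now show that their difference disappears in the sum over reflections.

\begin{prop}\label{prop:key}
Set $P=0$ for $k<m+n$. Then, for all $k\le m+n$,
\begin{equation}\label{key}
\sum_{\pm\bv,\pm\bw}\Gamma(\bv)\,\Gamma(-\bw)\,P(\bu|\bv,\bw)=\sum_{\pm\bv,\pm\bw}\Gamma(\bv)\,\Gamma(-\bw)\,R(\bu|\bv,\bw).
\end{equation}
\end{prop}

\begin{proof}
Let $E(\bu|\bv,\bw)$ be the right hand side minus the left hand side. We use induction on $k$.

Let $k=0$. If $m=n=0$, then $P=R=1$. Otherwise \eqref{N} has a single term, and $R=(-1)^{mn}e^{\nu n\eta}f(\bw-\bv)$. With $\bar t=\bv\cup(-\bw)$ we have $\Gamma(\bv)\Gamma(-\bw)f(\bw-\bv)=\Gamma(\bar t)$. The numerator $V(\bar t^{\,-})$ in \eqref{Gamma} is a Vandermonde determinant, so
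\[
\sum_{\pm\bar t}\Gamma(\bar t)=\frac1{V(\bar t)}\,\det_{m+n}\left(\frac{[t_i^-]^{2(m+n-j)}-[t_i^+]^{2(m+n-j)}}{[2t_i]}\right).
\]
The last column is zero, and thus $E=0$.

Let $k\ge1$ and consider $E$ as a function of $u\in\bu$, with the other variables generic. Modulo $i\pi$, it can have only simple poles, at the points $\pm v$ and $\pm w$. We have
\[
\Gamma(\bv)=\frac{f(-v-\bv')}{[2v]}\,\Gamma(\bv'),\qquad \Gamma(-\bw)=-\frac{f(w+\bw')}{[2w]}\,\Gamma(-\bw').
\]
The product $f(-v-\bv')f(\bv'-v)$ is even in each element of $\bv'$, so it can be taken out of the sum over the remaining signs. By \eqref{resv}, the residue of $E$ at $u=v$ is then a multiple of $E(\bu'|\bv',\bw)$. In the same way, $f(w+\bw')f(w-\bw')$ is even in each element of $\bw'$, and the residue at $u=w$ is a multiple of $E(\bu'|\bv,\bw')$. Both vanish by induction. The same holds at $-v$ and $-w$, because $E$ is even in $v$ and $w$. Thus $E$ is entire in $u$.

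The coefficient in \eqref{inf} does not depend on $\bv$ or $\bw$. The growing part of $E$ is therefore a multiple of $E(\bu'|\bv,\bw)$, which also vanishes by induction. So $E$ is entire, antiperiodic, and tends to zero as $\operatorname{Re}u\to\pm\infty$. By Liouville's theorem, $E=0$.
\end{proof}

\subsection{Pfaffian representation}

The advantage of $R$ over $P$ is that it becomes a Pfaffian after multiplication by the numerators of the three factors $\Gamma$. Identities of this kind for generalized Vandermonde determinants go back to Okada \cite{Oka98}. We give a direct proof of the one we need.

Put $d(u,v)=q(u^-,v^-)=[u-v][u+v-\eta]$ and
\begin{equation}\label{s12}
s_1(u)=\frac{e^{\nu u}\,b(u^-)^{1-\nu}\,q(u-\eta,\bu)}{[2u-\eta]\,q(u,\bw)},\qquad
s_2(w)=\frac{e^{\nu w}\,b(-w^-)^{\nu}\,q(w-\eta,\bw)}{[2w-\eta]} .
\end{equation}
Let $\#\bu=M=m+n$. We define two antisymmetric matrices $\mathsf S$ and $\mathsf C$ of order $2M$, with rows and columns labeled by $\bu,\bv,\bw$ in this order. Up to antisymmetry, their nonzero entries are
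\begin{gather*}
\mathsf S_{uu'}=s_1(u)s_1(u')\sigma(u,u'),\quad
\mathsf S_{uw}=s_1(u)s_2(w)\sigma(u,w),\quad
\mathsf S_{ww'}=s_2(w)s_2(w')\sigma(w,w'),\\
\mathsf C_{uv}=\frac{b(u^-)\,q(u-\eta,\bv)}{d(u,v)},\qquad
\mathsf C_{uw}=\frac{b(u^-)\,q(u-\eta,\bv)}{d(u,w)}\;\frac{e^{\nu\eta}\,q(w,\bu)}{q(w,\bv)} .
\end{gather*}

\begin{prop}\label{prop:pf}
We have
\begin{equation}\label{RPf}
V(\bu^-)\,V(\bv^-)\,V(\bw^-)\,R(\bu|\bv,-\bw)=\Pf(\mathsf S+\mathsf C).
\end{equation}
\end{prop}

\begin{proof}
We use three classical formulas (see \cite{Ste90} for the first two). The first is
\[
\Pf(\mathsf S+\mathsf C)=\sum_\Lambda\sgn(\Lambda,\Lambda^c)\,\Pf\mathsf S_\Lambda\,\Pf\mathsf C_{\Lambda^c},
\]
where $\Lambda$ runs over the subsets of labels of even size and $\sgn$ is the sign of the shuffle. The second is Schur's identity in the variables $\tanh a_i^-$, which reads $\Pf\big(\sigma(a_i,a_j)\big)=\prod_{i<j}\sigma(a_i,a_j)$. The third is Cauchy's determinant, in the form
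\[
\Pf\begin{pmatrix}0&X\\-X^t&0\end{pmatrix}=\frac{V(\bar a^-)\,V(\bar t^{\,-})}{d(\bar a,\bar t)},\qquad X_{ij}=\frac1{d(a_i,t_j)},\qquad\#\bar a=\#\bar t .
\]

A subset $\Lambda$ contributes only if $\Lambda=I\cup J$, where $\bu\Rightarrow\{I,I'\}$, $\bw\Rightarrow\{J,J'\}$ and $\#I=\#J=r$. Its contribution is
\begin{equation}\label{termPf}
\sgn(I,I')\sgn(J,J')\,(-1)^{r(n-r)}\,s_1(I)\,s_2(J)\,b(I'^-)\,q(I'-\eta,\bv)\,e^{\nu(n-r)\eta}\,\frac{q(J',\bu)}{q(J',\bv)}\;\Pi .
\end{equation}
Here $\Pi$ is the Schur product for $I\cup J$ times the Cauchy product for $\bar a=I'$ and $\bar t=\bv\cup J'$.

The same pairs of partitions label the terms of $R(\bu|\bv,-\bw)$, through $\cI=I^-\cup(-J'^-)$ and $\cII=I'^-\cup(-J^-)$. Such a term is the product of
\begin{equation}\label{one}
e^{\nu(\Sigma I+\Sigma J+(n-r)\eta)}\,b(I^-)^{1-\nu}\,b(I'^-)\,b(-J^-)^\nu
\end{equation}
and
\begin{equation}\label{two}
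\frac{[I-\bu-\eta][I-\bv][I'-\bv-\eta][I'+\bw][-J'-\bu][\eta-J'-\bv][-J-\bv][\bw-J+\eta]}
{[I-I'][I+J-\eta][\eta-J'-I'][J-J']\;[\bu-\bv][-\bw-\bu][\bv+\bw]} .
\end{equation}
The factor \eqref{one} matches the exponentials and the boundary functions in \eqref{termPf}. Next, write $V(\bu^-)=\sgn(I,I')V(I^-)V(I'^-)d(I,I')$, and similarly for $\bw$. This produces the two shuffle signs.

It remains to multiply \eqref{two} by the factors $d$ from the three Vandermonde products and to divide by $\Pi$. We do this for each pair of distinct variables:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|ll}
pair & quotient & pair & quotient\\ \hline
$u,u'\in I$ & $q(u-\eta,u')\,q(u'-\eta,u)$ & $v\in\bv,\ w\in J$ & $-1$\\
$u\in I,\ u'\in I'$ & $q(u-\eta,u')$ & $v\in\bv,\ w\in J'$ & $1/q(w,v)$\\
$w,w'\in J$ & $q(w-\eta,w')\,q(w'-\eta,w)$ & $u\in I,\ w\in J$ & $-1/q(u,w)$\\
$w\in J,\ w'\in J'$ & $-q(w-\eta,w')$ & $u\in I,\ w\in J'$ & $1$\\
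$u\in I,\ v\in\bv$ & $1$ & $u\in I',\ w\in J$ & $-1$\\
$u\in I',\ v\in\bv$ & $q(u-\eta,v)$ & $u\in I',\ w\in J'$ & $q(w,u)$
\end{tabular}
\end{center}
Pairs inside $I'$, inside $J'$ or inside $\bv$ give $1$. In addition, \eqref{two} contains a diagonal factor $-[\eta]$ for each element of $I$ and $[\eta]$ for each element of $J$. Note that $-[\eta]=q(a-\eta,a)/[2a-\eta]$ for any $a$.

The left half of the table and the diagonal factors give
\[
(-1)^{r+r(n-r)}\;\frac{q(I-\eta,\bu)}{[2I-\eta]}\;\frac{q(J-\eta,\bw)}{[2J-\eta]}\;q(I'-\eta,\bv).
\]
The right half gives
\[
(-1)^{mr+r^2+r(n-r)+r(M-r)}\;\frac{q(J',\bu)}{q(J',\bv)\,q(I,\bw)} .
\]
Since $M=m+n$, the product of the two signs is $(-1)^{r(n-r)}$. We obtain \eqref{termPf}, so \eqref{RPf} holds term by term.
\end{proof}

\subsection{Overlap and fidelity}

We can now perform all the sums over reflections. With $s_1,s_2$ from \eqref{s12}, put
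\begin{equation}
\kappa(u)=\frac{\bL(u^-)\,z(u)^\ell}{[2u]},\qquad a_1(u)=\kappa(u)\,s_1(u),\qquad a_2(w)=\frac{s_2(w)}{[2w]} .
\end{equation}
Define matrices $A$, $B$, $C$, $D$ of sizes $M\times M$, $M\times m$, $M\times n$, $n\times n$. The diagonal entries of $A$ and $D$ are zero, and the remaining entries are
\begin{align}
A_{ij}&=\sum_{\pm u_i,\pm u_j}a_1(u_i)\,a_1(u_j)\,\sigma(u_i,u_j),\qquad
D_{ij}=\sum_{\pm w_i,\pm w_j}a_2(w_i)\,a_2(w_j)\,\sigma(w_i,w_j),\\
B_{ij}&=-[\eta]\sum_{\pm u_i}\kappa(u_i)\,b(u_i^-)\,\frac{q(u_i-\eta,\bv_j)}{q(u_i,v_j)},\label{B}\\
C_{ij}&=\sum_{\pm u_i,\pm w_j}a_1(u_i)\,a_2(w_j)\,\sigma(u_i,w_j)\nonumber\\
&\quad+e^{\nu\eta}\,q(w_j,\bu)\sum_{\pm u_i}\frac{\kappa(u_i)\,b(u_i^-)}{[2u_i-\eta]}
\left(\frac{q(u_i-\eta,\bv)}{q(u_i,\bv)\,q(u_i,w_j)}-\frac1{q(u_i-\eta,w_j)}\right).\label{C}
\end{align}
Each sum has two or four terms.

\begin{theorem}\label{thm:main}
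Let the boundary functions at the cut satisfy \eqref{nu}, and let $\bu,\bv,\bw$ be Bethe sets as in Section \ref{sec:3}. Assume that $q(\bu,\bv)$, $q(\bu,\bw)$ and $q(\bu\pm\eta,\bw)$ are nonzero. Then the overlap \eqref{S} is
\begin{equation}\label{main}
\mathcal S=\frac1{V(\bu)\,V(\bv)\,V(\bw)}\;\Pf\begin{pmatrix}A&B&C\\-B^t&0&0\\-C^t&0&D\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
Under these assumptions, the right hand sides of \eqref{Ssum} and \eqref{main} are both regular at the given point. It is thus enough to show that they agree for generic $\bu,\bv,\bw$.

In \eqref{Ssum}, replace $P$ by $R$ using Proposition \ref{prop:key}, and change $\bw$ to $-\bw$ in the sum. By \eqref{Gamma} and Proposition \ref{prop:pf}, the result is
\[
\frac1{V(\bu)V(\bv)V(\bw)}\sum_{\pm\bu,\pm\bv,\pm\bw}\frac{\kappa(\bu)}{[2\bv][2\bw]}\,\Pf(\mathsf S+\mathsf C).
\]
An entry of $\mathsf S+\mathsf C$ depends on the variables other than its two labels only through the even function $q$. So the reflection of one variable changes only its own row and column. Each label occurs exactly once in each monomial of the Pfaffian, and the sum over signs can be taken entry by entry.

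The matrix $\mathsf S$ then gives $A$, $D$ and the first line of \eqref{C}. For $\mathsf C$ we use
\begin{equation}\label{csum}
\sum_{\pm t}\frac1{[2t]\,d(u,t)}=\frac{-[\eta]}{q(u,t)\,q(u-\eta,t)}=\frac1{[2u-\eta]}\left(\frac1{q(u,t)}-\frac1{q(u-\eta,t)}\right).
\end{equation}
For $t=v_j$ this gives \eqref{B}. For $t=w\in\bw$, we use the partial fraction expansion in $[a]^2$,
\[
\frac1{q(a,w)\,q(a,\bv)}=\frac1{q(a,w)\,q(w,\bv)}+\sum_{j=1}^m\frac{\lambda_j}{q(a,v_j)},
\]
where the $\lambda_j$ do not depend on $a$. For each $j$, add $e^{\nu\eta}q(w,\bu)\lambda_j$ times the column $v_j$ to the column $w$, and do the same with the rows. This preserves the Pfaffian. It changes only the $(\bu,\bw)$ blocks, because the columns $v_j$ vanish outside the rows $\bu$. By \eqref{csum} and the expansion at $a=u$ and $a=u-\eta$, the contribution of $\mathsf C$ becomes the second line of \eqref{C}.
\end{proof}

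No condition relates $\bv$ to $\bw$. In particular, \eqref{main} applies to two identical halves in the same state, $\bv=\bw$. For $n=0$ the Pfaffian equals $(-1)^{M(M-1)/2}\det B$, and we recover the Slavnov determinant that describes the geometric quench of \cite{MPC10}.

To normalize the overlap we use the Gaudin formula \cite{Wan02,KKM07}, derived in our conventions in Appendix \ref{app:B}. For a Bethe set $\bu$ for $(b_1,b_2,\ell)$ with $s$ elements, the sum $\mathcal N(\bu|b_1)=\sum_x\Psi_{b_1}(\bu|x)^2$ is
\begin{equation}\label{norm}
\mathcal N(\bu|b_1)=[\eta]^s\,\gamma_{b_1}(\bu)\,\gamma_{b_1}(-\bu)\prod_{i\neq j}f(u_i-u_j)\,\det_s\mathcal G,\qquad
\mathcal G_{ij}=\frac{\partial}{\partial u_j}\log\frac{Y_i(u_i)}{Y_i(-u_i)} .
\end{equation}
Suppose that $\Delta$ and the fields are real, and that the three vectors are nonzero with eigenvalues that are simple in their magnetization sectors. Each vector is then proportional to a real one, and the transition probability of the quench is
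\begin{equation}\label{fid}
\frac{|\langle\Psi_{A\cup B}|\Psi_A\otimes\Psi_B\rangle|^2}{\|\Psi_{A\cup B}\|^2\,\|\Psi_A\|^2\,\|\Psi_B\|^2}
=\frac{\mathcal S^2}{\mathcal N(\bu|\bL)\;\mathcal N(\bv|b)\;\mathcal N(\bw|\tilde b)} .
\end{equation}
For ground states this is the bipartite fidelity. Up to explicit products, it is one determinant of order $2M$ divided by three Gaudin determinants.

Finally, all the formulas hold for the isotropic chain $\Delta=1$. One sets $[u]=u$, takes polynomials of degree at most one as boundary functions, and replaces the exponential factors by $1$. Indeed, \eqref{key}, \eqref{RPf} and \eqref{off} are identities in free variables. Their rational versions follow by scaling $\eta$ and all the variables to zero at fixed $h$. The remaining steps are unchanged.

\section{Conclusion}\label{sec:5}

We have shown that the amplitude for joining two open XXZ chains is the Pfaffian \eqref{main}. Once the Bethe roots are known, the bipartite fidelity \eqref{fid} can be computed in a number of arithmetic operations that is polynomial in the length, at any anisotropy. The same holds for each coefficient in the spectral expansion of the Loschmidt echo of the local quench. Reversing all spins changes the sign of every field. The formula therefore also covers the family $(\Delta+h)(\Delta+\tilde h)=1$, with Bethe vectors built on the opposite reference state.

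The theorem concerns regular solutions of the Bethe equations, in the sense of Definition \ref{def:bethe}, and it excludes the coincidences of roots listed in its statement. When such a coincidence is a limit of allowed configurations, the overlap is the limit of \eqref{main}, since \eqref{S} is continuous in the roots and the parameters.

Two questions remain open here. The first is the case of unrelated fields $h$ and $\tilde h$. The proof of Proposition \ref{prop:sum} extends to it, but our function $R$ has the required residues only under the condition \eqref{nu}. The second is the large $L$ analysis of \eqref{main}. For $|\Delta|<1$, it would give a lattice test of the $\frac c8\ln L$ law of \cite{DS11} and of the corrections predicted in \cite{SD13}.

\appendix

\section{Izergin determinant and scalar products}\label{app:A}

The following standard properties can be read from \eqref{K}. The function $K(\bu|\bv)$ is symmetric in each set, and $K(-\bu|-\bv)=K(\bv|\bu)$. In each variable it changes sign under a shift by $i\pi$, and it decays like $e^{-|\operatorname{Re}u|}$. Its only singularities are simple poles at $[u_i-v_j]=0$, with
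\begin{equation}\label{Kres}
K(\bu|\bv)\sim\frac{[\eta]}{[u_i-v_j]}\,f(\bu_i-u_i)\,f(v_j-\bv_j)\,K(\bu_i|\bv_j),\qquad u_i\to v_j .
\end{equation}

For generic $t_1,\dots,t_s$, we define the regularized sum over the half line by summing the geometric series in the gaps between the particles:
\[
\sum^{\rm reg}_{1\le x_1<\dots<x_s}\ \prod_it_i^{x_i}=\prod_{j=1}^s\frac{t_j^{\,j}}{1-t_jt_{j+1}\cdots t_s}.
\]
Sums over $x_1<\dots<x_s\le\ell$ are defined in the same way, and both definitions are extended by linearity. We use the following result of Cantini, Colomo and Pronko \cite[Section 4]{CCP20}. Here $\mathcal A_X$ denotes the signed sum over the permutations of $X_1,\dots,X_s$.

\begin{prop}
For any $\tau$,
\begin{multline}\label{CCP}
\mathcal A_X\mathcal A_Y\Bigg(\prod_{j=1}^s\frac{(X_jY_j)^{s-j}}{1-\prod_{l\le j}X_lY_l}\prod_{j<k}(X_jX_k+\tau X_k+1)(Y_jY_k+\tau Y_k+1)\Bigg)\\
=\prod_{j,k}(X_j+Y_k+\tau X_jY_k)\;\det_s\left(\frac1{(1-X_jY_k)(X_j+Y_k+\tau X_jY_k)}\right).
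\end{multline}
\end{prop}

Take $\tau=-2\Delta$, $X_j=z(u_j)$ and $Y_k=z(-v_k)$. Then
\begin{gather*}
1-X_jY_k=\frac{[\eta][u_j-v_k]}{[u_j^-][v_k^+]},\qquad X_j+Y_k+\tau X_jY_k=\frac{[\eta][u_j-v_k+\eta]}{[u_j^-][v_k^+]},\\
X_i-X_j=\frac{[\eta][u_j-u_i]}{[u_i^-][u_j^-]},\qquad Y_i-Y_j=\frac{[\eta][v_i-v_j]}{[v_i^+][v_j^+]} .
\end{gather*}
Using \eqref{fz} and numbering the particles from right to left, we can rewrite \eqref{CCP} as
\begin{equation}\label{half}
\sum^{\rm reg}_{1\le x_1<\dots<x_s}F(\bu|x)\,F(-\bv|x)=(-1)^sK(\bu|\bv).
\end{equation}

\begin{lemma}\label{lem:orth}
For $s\ge1$ and generic $\bu,\bv$, the regularized sum of $\Psi_b(\bu|x)\Psi_b(\bv|x)$ over $1\le x_1<\dots<x_s$ is zero.
\end{lemma}

\begin{proof}
Denote the two functions by $\Psi,\Phi$ and their energies by $\mathcal E\neq\mathcal E'$. Let $|x|=x_1+\dots+x_s$. The series $J(p)=\sum_xp^{|x|}\Psi(x)\Phi(x)$ converges for small $p$. It is a rational function, regular at $p=1$, and $J(1)$ is the regularized sum. The half line Hamiltonian is symmetric, so
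\[
(\mathcal E-\mathcal E')J(p)=(1-p)\sum_{i=1}^s\sum_xp^{|x|}\big(\Psi(x+e_i)\Phi(x)-\Psi(x)\Phi(x+e_i)\big).
\]
The inner sum is over those $x$ for which the shift $x+e_i$ of the $i$-th particle is allowed. It consists of geometric series with the same ratios as those in $J(p)$, and so it is regular at $p=1$. Hence $J(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sp}]
On exponentials with generic bases we have
\begin{equation}\label{Brion}
\sum_{1\le x_1<\dots<x_s\le\ell}=\ \sum_{k=0}^s\ \ \sum^{\rm reg}_{1\le x_1<\dots<x_k}\ \ \sum^{\rm reg}_{x_{k+1}<\dots<x_s\le\ell} .
\end{equation}
This is Brion's formula \cite{Bri88} for a simplex. With $T_j=t_{j+1}\cdots t_s$, it is the expansion $\sum_kT_k^{\ell-s}\prod_{j\ne k}(1-T_j/T_k)^{-1}$ of the complete symmetric polynomial of degree $\ell-s$ in $T_0,\dots,T_s$.

Apply \eqref{Brion} to $\Psi_{b_1}(\bu|x)\Psi_{b_1}(\bv|x)$, first with both sets generic. By \eqref{split} and the evenness of $f(\ba-\bb)f(-\ba-\bb)$ in $\ba$, each factor is, as a function of $x'=(x_1,\dots,x_k)$, a linear combination of functions $\Psi_{b_1}(\ba|x')$. The terms with $k\geq1$ therefore vanish by Lemma \ref{lem:orth}. The term $k=0$ is computed from \eqref{mirror} and \eqref{half}, and we get
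\begin{equation}\label{off}
\sum_{1\le x_1<\dots<x_s\le\ell}\Psi_{b_1}(\bu|x)\Psi_{b_1}(\bv|x)=(-1)^s\sum_{\pm\bu,\pm\bv}\gamma_{b_1}(\bu)\,\gamma_{b_1}(-\bv)\,\frac{z(\bu)^\ell}{z(\bv)^\ell}\,K(\bv|\bu).
\end{equation}
This is an identity of meromorphic functions, so we may specialize $\bv$ to a Bethe set. Then \eqref{rho} gives $(-1)^s\gamma_{b_1}(-\bv)z(\bv)^{-\ell}=\rho\,\gamma_{b_2}(\bv)$ for all signs, and $\Psi_{b_1}(\bv|x)=\rho\,\Psi_{b_2}(\bv|x^*)$. Dividing by $\rho\ne0$ proves \eqref{sp}.
\end{proof}

\section{Norm of the Bethe vectors}\label{app:B}

Let $\bv$ be a Bethe set for $(b_1,b_2,\ell)$, and let $Y_i$ and $\mathcal G$ refer to this set. The right hand side of \eqref{sp} is that of \eqref{Ssum} with $n=0$, $\bL=b_1$ and $b=b_2$. By the proof of Theorem \ref{thm:main}, for generic $\bu$ it equals
\[
\frac{(-1)^{s(s-1)/2}\det B}{V(\bu)\,V(\bv)} .
\]
Now let $\bu\to\bv$. For $i\neq j$, the Bethe equations and the relation $q(a,v_i)=q(a,v_j)-q(v_i,v_j)$ give
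\[
B_{ij}\to-\frac{[\eta]\,Y_i(v_i)}{[2v_i]}\left(\frac1{q(v_i+\eta,v_j)}-\frac1{q(v_i-\eta,v_j)}\right)=-\frac{[\eta]\,Y_i(v_i)}{[2v_i][2v_j]}\,\mathcal G_{ij}.
\]
The diagonal entry is $B_{ii}=-[\eta]\big(Y_i(u_i)-Y_i(-u_i)\big)/\big([2u_i]\,q(u_i,v_i)\big)$. By l'H\^opital's rule, its limit is given by the last expression with $j=i$. Therefore
\[
\mathcal N(\bv|b_1)=(-1)^{s(s+1)/2}\,\frac{[\eta]^s\,\rho\,\prod_iY_i(-v_i)}{[2\bv]^2\,V(\bv)^2}\,\det_s\mathcal G .
\]
Substituting $\rho$ from \eqref{rho} and $Y_i$ from \eqref{BE} gives \eqref{norm}.

\end{document}
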